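# A Berry–Esseen theorem for Baxter permutations through coalescent-walk processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borga and Maazoun proved that uniform Baxter permutations converge to a random measure on the unit square, the Baxter permuton. We show that this convergence has polynomial speed and extends to patterns of growing size. A random pattern of size $k$ in a uniform Baxter permutation of size $n$ is within total variation distance $k^{3/2}n^{-1/2}(\log n)^C$ of a sample of size $k$ from the permuton. We deduce a coupling in which the permutation and the permuton are at distance at most $n^{-1/4+o(1)}$ with high probability.

The proof compares the discrete and continuous coalescent-walk processes over time intervals in which only one trajectory is close to zero. On such an interval, a rearrangement of the increments gives a coupling with polylogarithmic error.

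## 1 Introduction and main results

A permutation $\sigma$ is a *Baxter permutation* if no indices $i<j<k$ satisfy $\sigma(j+1)<\sigma(i)<\sigma(k)<\sigma(j)$ or $\sigma(j)<\sigma(k)<\sigma(i)<\sigma(j+1)$. These permutations first appeared in Baxter's work on commuting functions [1]. They are in bijection with plane bipolar orientations [3], and hence with a family of walks in the quadrant [21].

A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals. A permutation $\sigma$ of size $n$ defines a permuton $\mu_\sigma$, which spreads mass $1/n$ uniformly on each square $[\frac{i-1}n,\frac in]\times[\frac{\sigma(i)-1}n,\frac{\sigma(i)}n]$. Weak convergence of permutons is metrized by the distance [20]
$$d_\square(\mu,\mu')=\sup_{I,J\text{ intervals}}|\mu(I\times J)-\mu'(I\times J)|.$$
We write $\mathrm{pat}_I(\sigma)$ for the pattern of $\sigma$ on a set $I$ of indices. We write $\mathrm{Perm}_k(\mu)$ for the permutation formed by $k$ points which, given $\mu$, are independent with law $\mu$.

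Let $\sigma_n$ be a uniform Baxter permutation of size $n$. Borga and Maazoun [8, 9] constructed the *Baxter permuton* $\mu_B$ and proved that $\mu_{\sigma_n}\to\mu_B$ in distribution. Equivalently, for each fixed $k$, a random pattern of size $k$ in $\sigma_n$ converges in law to $\mathrm{Perm}_k(\mu_B)$.

Borga later placed $\mu_B$ in the family of skew Brownian permutons [4] and proved analogous theorems for semi-Baxter and strong-Baxter permutations [5]. Borga, Holden, Sun and Yu [7] computed the intensity of $\mu_B$ and showed that its pattern densities are positive. See [6] for a recent survey. All these limit theorems are qualitative. To our knowledge, no rate of convergence to $\mu_B$ was known.

Our main result gives a rate and allows $k$ to grow with $n$.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for $n\ge3$ and $1\le k\le n$. If $I$ is a uniform $k$-element subset of $[n]$, independent of $\sigma_n$, then*
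$$d_{\mathrm{TV}}\big(\mathrm{pat}_I(\sigma_n),\mathrm{Perm}_k(\mu_B)\big)\le(\log n)^C\,\frac{k^{3/2}}{\sqrt n}.$$

Our second result concerns the whole diagram.

**Theorem 2.** *There is an absolute constant $C$ such that, for all $n\ge3$ and $\varepsilon\in(0,1)$, one can couple $\sigma_n$ and $\mu_B$ so that*
$$\mathbb P\big(d_\square(\mu_{\sigma_n},\mu_B)>\varepsilon\big)\le\frac{(\log n)^C}{\varepsilon^2\sqrt n}.$$

**Remark 3.**

1. Each theorem implies the permuton convergence of [8, 9]. Theorem 1 shows moreover that, for any fixed $\eta>0$, patterns of size up to $n^{1/3-\eta}$ are asymptotically indistinguishable from samples of $\mu_B$.
2. Every joint moment of the pattern densities of $\sigma_n$ converges at speed $O(n^{-1/2}(\log n)^C)$. Indeed, up to $O(1/n)$, such a moment is the expectation of a bounded function of one random pattern of fixed size.
3. Theorem 2 gives distance at most $n^{-1/4+o(1)}$ with probability tending to one. It also bounds the Prokhorov and 1-Wasserstein distances between the two laws by $n^{-1/6+o(1)}$.
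4. We do not claim that the exponents are optimal.

The convergence proof in [8, 9] uses tightness and then identifies the limit by pathwise uniqueness for a perturbed Tanaka equation [11, 22]. The earlier, closely related theorem of Gwynne, Holden and Sun [18] on bipolar triangulations is also qualitative. Strong approximations of the encoding walk were used for graph distances in [19]. They do not directly control the permutation, because the coefficient of the Tanaka equation is discontinuous.

We apply strong approximation to a different walk, obtained by rearranging increments in the manner of Sparre Andersen's theorem (see [15, Section XII.8] and [2]). This couples one trajectory together with its driving walk. Other explicit descriptions of related continuous laws appear in [17]. We then treat many trajectories by Lindeberg's replacement method, using coalescence to limit both the number of replacements and the effect of each one.

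**Outline of the paper.** Section 2 presents the discrete and continuous objects and the estimates on their conditioning. Section 3 states our main technical result, Theorem 10, and develops the tools for it. Appendix A proves Theorem 10, Appendix B deduces Theorems 1 and 2, and Appendix C proves a local limit theorem.

**Notation.** Throughout, $n$ is large, $N=n+1$ and $L=\log n$. The letters $c,C$ denote positive absolute constants. We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le L^CB$. A probability is *negligible* if it is $O(n^{-a})$ for every $a$, uniformly in the other parameters. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. For $t\in[0,N]$ we set $\bar t=1+\min(t,N-t)$. The two *signs* of a number are "$\ge0$" and "$<0$".

## 2 Walks in the quadrant, Baxter permutations and coalescent-walk processes

### 2.1 Discrete coalescent-walk processes

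The *free walk* $W=(X,Y)$ has independent steps. A step equals $(1,-1)$ with probability $1/2$, and $(-i,j)$ with probability $2^{-i-j-3}$ for $i,j\ge0$. It is centered, with covariance matrix $\begin{pmatrix}2&-1\\-1&2\end{pmatrix}$.

A *trajectory* driven by $W$ may start at any time from any integer. A step $(1,-1)$ moves it from $z$ to $z-1$. A step $(-i,j)$ moves it from $z$ to
$$\begin{cases}z+j&\text{if }z\ge0,\\ z+i&\text{if }z+i<0,\\ j&\text{if }z<0\le z+i.\end{cases}\tag{1}$$
Thus a trajectory follows $Y$ while it is non-negative and follows $-X$ while it stays negative. Trajectories keep their order, and two trajectories that meet stay together. Discrete processes are extended to real times by $W_t=W_{\lfloor t\rfloor}$.

The *conditioned walk* is the free walk started at $0$ and conditioned to stay in $\mathbb Z_{\ge0}^2$ until time $N$, with $W_N=0$. Let $Z^{(s)}$ be the trajectory started from $0$ at time $s$.

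**Proposition 4** ([8, Sections 2.4, 2.5 and 3], [9]). *The conditioned walk determines a uniform Baxter permutation $\sigma_n$ by the following rule: for $1\le s<t\le n$, we have $\sigma_n(t)<\sigma_n(s)$ if and only if $Z^{(s)}_t\ge0$.*

### 2.2 Continuous coalescent-walk processes

The *free Brownian motion* $\mathcal W=(\mathcal X,\mathcal Y)$ has the same covariance as the free walk. Its trajectories solve
$$d\mathcal Z=\mathbf 1_{\{\mathcal Z>0\}}\,d\mathcal Y-\mathbf 1_{\{\mathcal Z\le0\}}\,d\mathcal X.\tag{2}$$
Started from $0$, this equation has a pathwise unique strong solution [11, 22]. The same holds from any point, since a solution follows $\mathcal Y$ or $-\mathcal X$ until it hits $0$. Each trajectory is a Brownian motion with variance $2$ per unit time. By uniqueness, trajectories that meet stay together, and finitely many trajectories together with $\mathcal W$ form a strong Markov process.

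For $w=(x,y)$ set
$$h(w)=xy(x+y),\qquad Q(w)=\frac{x^2+xy+y^2}3,\qquad H_t(w)=\frac{h(w)}{(N-t)^4}\,e^{-Q(w)/(N-t)}.$$
The *excursion* is the Brownian excursion of duration $N$ in the quadrant, with the above covariance (see [13] and [9, Appendix A]). It is a Markov process whose density at time $t$ is proportional to $H_tH_{N-t}$. Given $\mathcal W(t)=w$, its law on $[t,t']$, for $t'<N$, has density
$$\frac{H_{t'}(\mathcal W(t'))}{H_t(w)}\,\mathbf 1\{\mathcal W\text{ stays in the open quadrant}\}\tag{3}$$
with respect to the free law. Trajectories driven by the excursion are defined through this absolute continuity. Let $\mathcal Z^{(s)}$ be the one started from $0$ at time $s$.

We use two results of Borga and Maazoun, rescaled to our normalization.

**Proposition 5** ([8, Sections 3.1 and 3.2], [9]).

1. *Under diffusive scaling, the free walk and its trajectory from $0$ converge jointly to the free Brownian motion and its trajectory from $0$.*
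2. *We have $\mu_B=(\mathrm{Id},\varphi)_*\mathrm{Leb}$ for a function $\varphi:[0,1]\to[0,1]$ determined by the excursion. Almost surely, for almost all $s<t$, we have $\varphi(t/N)<\varphi(s/N)$ if and only if $\mathcal Z^{(s)}(t)\ge0$.*

### 2.3 The effect of the conditioning

Let $q_t(x,y)$ be the probability that the free walk from $0$ stays in $\mathbb Z_{\ge0}^2$ for $t$ steps and ends at $(x,y)$. By time reversal, the corresponding probability from $(x,y)$ to $0$ is $q_t(y,x)$. Put
$$\hat h(x,y)=(x+1)\big((y+1)(x+y+2)+x+2y+2\big).$$
For $x,y\ge1$ we have $\hat h=h\cdot(1+O(1/\min(x,y)))$.

Asymptotics of such probabilities are studied in [10, 12]. We need the following version with an error term, proved in Appendix C.

**Proposition 6.** *There is $\kappa>0$ such that, for $L^{20}\le t\le N$ and $x+y\le3L\sqrt t$,*
$$q_t(x,y)=\kappa\,t^{-4}\,\hat h(x,y)\,e^{-Q(x,y)/t}\big(1+\tilde O(t^{-1/2})\big).$$

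In particular $q_N(0,0)\ge cN^{-4}$. Hence *every event that holds w.o.p. for the free walk also holds w.o.p. for the conditioned walk*. By Bernstein's inequality, this applies to the event
$$|W_{t'}-W_t|\le\tfrac L4\big(\sqrt{t'-t}+L\big)\quad\text{for all }0\le t\le t'\le N.\tag{4}$$

The conditioning is felt at the spatial scale
$$\rho(t,w)=\min\Big(x,\;y,\;\frac{N-t}{x+y}\Big).$$
Note that $2\rho^2\le N-t$. We write $\rho_t$ for the value of $\rho$ along the driving process.

**Lemma 7.** *For $t\in(0,N)$ and $u\ge1$, the conditioned walk satisfies*
$$\mathbb P(\rho_t\le u)\lesssim u^3\,\bar t^{-3/2},\qquad \mathbb E\big[(\rho_t\vee1)^{-j}\big]\lesssim\bar t^{-j/2}\quad(j=1,2,3).$$
*Moreover $d_{\mathrm{TV}}(W_t,\lfloor\mathcal W(t)\rfloor)\lesssim\bar t^{-1/2}$, where $\mathcal W$ is the excursion.*

*Proof.* We may assume that $\bar t$ exceeds a large power of $L$. By (4), w.o.p. $X_t+Y_t\le L\sqrt{\bar t}$. In this range the third term in $\rho$ is at least $\sqrt{\bar t}/(2L)$, and
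$$\mathbb P(W_t=(x,y))=\frac{q_{\lfloor t\rfloor}(x,y)\,q_{N-\lfloor t\rfloor}(y,x)}{q_N(0,0)}\lesssim\bar t^{-4}(x+1)^2(y+1)^2(x+y+2)^2 .$$
Summing over $\min(x,y)\le u$ gives the first bound, and the moment bounds follow. The excursion satisfies the same bounds by its explicit density.

Now restrict further to $\min(x,y)\ge L^C$. This discards mass $\tilde O(\bar t^{-3/2})$ under both laws. By Proposition 6, the ratio of the two probability mass functions on the remaining set is $c_t(1+\tilde O(1/\min(x,y)))$, where $c_t$ does not depend on $(x,y)$. Summing gives $c_t=1+\tilde O(\bar t^{-1/2})$, and then the last claim. ∎

Fix a large constant $C_0\ge10$. We call $(t,w)$ *regular* if $\rho(t,w)\ge L^{C_0}$ and $x+y\le2L\sqrt{N-t}$.

**Lemma 8.** *Let $\rho=\rho(t,w)>0$ and $t\le t'\le t+\rho^2/L^5$. Start the driving process from $w$ at time $t$. Let $\mathcal E$ be the event that it stays within distance $\rho/10$ of $w$ until time $t'$, and let $w_1$ be its final position.*

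1. *In the continuous model, $\mathcal E$ holds w.o.p. under both the free and the conditioned law. On $\mathcal E$, the density $\Lambda=H_{t'}(w_1)/H_t(w)$ is at most $C$, and its gradient in $(w,w_1)$ is at most $C/\rho$.*
2. *In the discrete model, suppose that $(t,w)$ is regular. Then $\mathcal E$ holds w.o.p. under both laws, and the density on $\mathcal E$ is $\Lambda\cdot(1+\tilde O(1/\rho))$.*

*Proof.* In the region considered, $|\nabla\log H|\le C/\rho$ and $|\partial_t\log H|\le C/\rho^2$. This gives the bounds on $\Lambda$. In both models the free probability of $\mathcal E^c$ is at most $Ce^{-cL^5}$.

For the excursion, apply (3) at the exit time of the ball. For the walk, the conditioning event has probability at least $cN^{-4}e^{-2L^2}$ by Proposition 6, so $\mathcal E^c$ remains negligible. The discrete density is a ratio of two values of $q$, which Proposition 6 evaluates. ∎

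**Lemma 9.** *For the excursion started from $w$ at time $t$, and for $t\le b<N$ and $\alpha>0$,*
$$\mathbb P\Big(\inf_{t\le s\le b}\rho_s<\alpha\Big)\le C\alpha\beta,\qquad\text{where }\beta=\frac1{\rho(t,w)}+\frac1{\sqrt{N-b}}.$$

*Proof.* Assume $\alpha\beta\le1/2$. In coordinates where the Brownian motion is standard, $h$ is a harmonic polynomial of degree $3$. Therefore $\sqrt{Q(\mathcal W)}$ is a multiple of a Bessel bridge of dimension $8$. If $B$ is a Brownian bridge ending at $0$ at time $N$, then $B(s)/(N-s)$ is a martingale. Doob's inequality thus gives
$$\mathbb E\sup_{t\le s\le b}\frac{\mathcal X(s)+\mathcal Y(s)}{N-s}\le C\beta.\tag{5}$$
This controls the third term in $\rho$.

For the other two, put $\vec\alpha=(\alpha,\alpha)$. By (3) and translation invariance of the free law, the probability that both coordinates stay above $\alpha$ on $[t,b]$ is
$$\frac{H_t(w-\vec\alpha)}{H_t(w)}\;\mathbb E_{t,w-\vec\alpha}\left[\frac{H_b(\mathcal W(b)+\vec\alpha)}{H_b(\mathcal W(b))}\right],$$
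where the expectation is for the excursion started from $w-\vec\alpha$. The first factor is at least $1-3\alpha/\rho(t,w)$. We have $Q(w+\vec\alpha)-Q(w)=\alpha(x+y)+\alpha^2$, so (5) shows that the second factor is at least $1-C\alpha\beta$. ∎

## 3 Quantitative convergence to the Baxter permuton

Take a Poisson process of intensity $\theta$ on $[0,N]$, independent of the driving process. We call its points *sample times*. At each sample time we write down the time and the signs of all existing particles, and then create a new particle at $0$. Particles move along trajectories. The list of everything written down is the *record*.

Let $\mathcal R_n$ be the final record for the conditioned walk, and let $\mathcal R$ be the final record for the excursion. Our main technical result is the following.

**Theorem 10.** *For $1/N\le\theta\le1$, we have $d_{\mathrm{TV}}(\mathcal R_n,\mathcal R)\lesssim\theta^{3/2}N$.*

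The proof is completed in Appendix A. Put $m=1/\theta$. From now on we assume $m\ge N^{2/3}$, since otherwise there is nothing to prove.

### 3.1 The unconditioned estimates

#### 3.1.1 Coupling one trajectory

Let $V=(V^1,V^2)$ be a walk from $0$ with the same law as $(-X,Y)$, run for $\tau$ steps. Write $\underline V=\min_{s\le\tau}V^1_s$, and define
$$J_z=\begin{cases}\min\{s:V^1_s\le\underline V+z\}&\text{if }z\ge0,\\ \max\{s\le\tau:V^1_s<\underline V+|z|\}&\text{if }z<0.\end{cases}$$

**Lemma 11.** *Let $Z$ be the trajectory from $z$ driven by the free walk from $0$. Then*
$$\big(Z_\tau,\;Y_\tau-X_\tau,\;Y_\tau-Z_\tau^++z^+\big)\overset d=\big(z+V^1_\tau,\;V^1_\tau+V^2_\tau,\;V^2_{J_z}\big).\tag{6}$$

*Proof.* Associate with step $s$ the vector $a_s=(\Delta Z_s,\ \Delta Y_s-\Delta X_s-\Delta Z_s)$. A step $(1,-1)$ gives $(-1,-1)$. By (1), a step $(-i,j)$ gives:

- $(j,i)$ from a non-negative position;
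- $(i,j)$ from a position $-l<0$, if $i<l$;
- $(l+j,i-l)$ from a position $-l<0$, if $i\ge l$.

For each position this is a bijection of $\mathbb Z_{\ge0}^2$ preserving $i+j$. So the $a_s$ are independent and have the step law of $V$. This extends the observation of [8] that $Z$ is a random walk with the step law of $Y$. Inspecting the same cases gives
$$Y_\tau-Z^+_\tau+z^+=\sum_{s=1}^\tau\mathbf 1_{\{Z_s<0\}}\,a^2_s,\tag{7}$$
where $a_s^2$ is the second coordinate of $a_s$.

List the vectors $a_s$ with $Z_s<0$ in decreasing order of $s$, followed by the others in increasing order of $s$. This operation can be undone. If $z$ plus the sum of the first coordinates is negative, then $a_\tau$ is the first entry of the list, and otherwise it is the last. Remove this entry and repeat. The operation is thus injective and preserves the multiset of increments, so it preserves their joint law. Let $V$ be the walk with the rearranged increments.

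The undoing procedure shrinks an interval $[\alpha,\beta]$, initially $[0,\tau]$. It increases $\alpha$ if $z+V^1_\beta-V^1_\alpha<0$, and decreases $\beta$ otherwise. It ends at a point $J$, and the sum in (7) equals $V^2_J$.

If $z\ge0$, then $\alpha$ cannot pass $J_z$, and $\beta$ cannot pass a minimum point of $V^1$ while $\alpha<J_z$. If $z<0$, then $\beta$ cannot pass $J_z$, and $\alpha$ cannot pass a minimum point while $\beta>J_z$. In both cases $J=J_z$. ∎

**Proposition 12.** *Let $z\in\mathbb Z$ and $0<\tau\le N$, and let $\tau'\ge0$ be an integer with $|\tau-\tau'|\le1$. Start the free walk and the free Brownian motion from the same point, and their trajectories from $z$. They can be coupled so that $|Z_{\tau'}-\mathcal Z(\tau)|\lesssim1$ w.o.p., and*
$$\mathbb E|W_{\tau'}-\mathcal W(\tau)|\lesssim1,\qquad\mathbb P\big(Z_{\tau'}\text{ and }\mathcal Z(\tau)\text{ have different signs}\big)\lesssim\tau^{-1/2}.$$

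*Proof.* The last bound follows from the first, since $\mathcal Z(\tau)$ is Gaussian. For the other two we may assume $\tau=\tau'$.

Let $\mathcal V$ be a Brownian motion on $[0,\tau]$ with the covariance of $V$. For real $z$, let $\mathcal J_z$ be the first time (if $z\ge0$) or the last time (if $z<0$) at which $\mathcal V^1\le\min\mathcal V^1+|z|$. This is non-increasing in $z$. The definitions give
$$\sup_{s\le\tau}|V_s-\mathcal V(s)|\le\varepsilon\quad\Longrightarrow\quad\mathcal J_{z+5\varepsilon}-1\le J_z\le\mathcal J_{z-5\varepsilon}.\tag{8}$$

We claim that for all $\eta,s>0$,
$$\mathbb P(\mathcal J_{z-\eta}-\mathcal J_{z+\eta}>2s)\le C\eta/\sqrt s.\tag{9}$$
By time reversal, assume $z\ge0$. On the event in (9), let $u$ be the first positive multiple of $s$ with $u\ge\mathcal J_{z+\eta}$. Then $u\le\tau-s$, the path $\mathcal V^1$ touches its running minimum during $[u-s,u]$, and
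$$\Big|\min_{[0,u]}\mathcal V^1-\min_{[u,\tau]}\mathcal V^1-z\Big|\le\eta .$$
For fixed $u$, the running minimum is touched with probability at most $C\sqrt{s/u}$. Given the path up to time $u$, the displayed event has probability at most $C\eta/\sqrt{\tau-u}$. Summing over the multiples $u$ of $s$ proves (9).

Next we pass to the diffusive limit in (6). The left side converges by Proposition 5(1), applied from the first visit of $Z$ to $0$. Indeed, $Z$ follows $Y$ or $-X$ until its first sign change, and it visits $0$ within a tight number of steps of that time. The right side converges by Donsker's theorem, (8) and (9). Hence (6) also holds for $(\mathcal W,\mathcal Z)$ and $(\mathcal V,\mathcal J_z)$.

We now use Zaitsev's strong approximation theorem [23]. It couples a centered walk with exponential moments and a Brownian motion of the same covariance so that their uniform distance on $[0,\tau]$ exceeds $C\log(1+\tau)+x$ with probability at most $Ce^{-cx}$. So we can arrange that the hypothesis of (8) holds w.o.p. with $\varepsilon=L^2$.

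Integrating (9) then gives $\mathbb E|J_z-\mathcal J_z|^{1/2}\lesssim1$. By the Brownian modulus of continuity, w.o.p.
$$|V^2_{J_z}-\mathcal V^2(\mathcal J_z)|\le L^2+L\,(1+|J_z-\mathcal J_z|)^{1/2}.$$
The exceptional event contributes a negligible amount to expectations, by the Cauchy–Schwarz inequality.

By (6), the triple $(X_\tau,Y_\tau,Z_\tau)$ is in law a Lipschitz function of $(V_\tau,V^2_{J_z})$, and the same function serves in the continuum. This couples the endpoints as required. Finally, sample the paths conditionally on their endpoints. ∎

#### 3.1.2 Coalescence

**Lemma 13.** *In either free model, two trajectories started in $[-\delta,\delta]$, with $\delta\ge1$, are still distinct after time $s$ with probability at most*
$$C\frac\delta{\sqrt s}\log\Big(2+\frac{\sqrt s}\delta\Big).$$

*Proof.* We use the same notation for both models. Let $Z\ge Z'$ be the trajectories. Their difference $D$ is a non-negative martingale, so $\mathbb P(\sup D>\sqrt s)\le2\delta/\sqrt s$.

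Suppose first that $(Z_0,Z_0')=(0,-d)$ with $d>0$. The martingale $D$ gains variance at rate at least $c$ while $Z'<0\le Z$. In the discrete model this is seen from the step $(0,1)$. The trajectories are ordered and have the same increment law, so for $u<d^2$,
$$\mathbb P(Z'_u<0\le Z_u)=\mathbb P(0\le Z_u<d)\ge c.$$
Thus $D_{d^2}-d$ has second moment at least $cd^2$. Its fourth moment is at most $Cd^4$. By the Paley–Zygmund inequality, $|D_{d^2}-d|\ge cd$ with probability at least $c$.

The function $f(x)=x\log(1+\sqrt s/x)$ is increasing and concave, with $f''(x)=-s/(x(x+\sqrt s)^2)$. It follows that
$$\mathbb Ef(D_{d^2})\le f(d)-cd\,\mathbf 1_{\{d\le\sqrt s\}}.\tag{10}$$

In general, let $T_0$ be the first visit of $Z$ to $0$. Put $d_i=D_{T_i}$, and let $T_{i+1}$ be the first visit of $Z$ to $0$ at or after time $T_i+d_i^2$. Since $f(D)$ is a non-negative supermartingale, (10) gives
$$\mathbb E\sum_id_i\mathbf 1_{\{d_i\le\sqrt s\}}\le Cf(2\delta).$$

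The hitting time of $0$ from $x$ exceeds $u$ with probability at most $C|x|/\sqrt u$. Hence $\mathbb E[T_0\wedge s]\le C\delta\sqrt s$. Likewise, when $d_i\le\sqrt s$, the conditional mean of $(T_{i+1}-T_i)\wedge s$ is at most $Cd_i\sqrt s$.

If $\sup_iT_i<s$, then $d_i\to0$, and the trajectories have met by time $s$. So if they have not met and $\sup D\le\sqrt s$, then
$$T_0\wedge s+\sum_i\big((T_{i+1}-T_i)\wedge s\big)\mathbf 1_{\{d_i\le\sqrt s\}}\ge s.$$
Markov's inequality concludes the proof. ∎

**Lemma 14.** *Put $R=L^2\sqrt m$. In the particle system driven by the free walk, and hence also for the conditioned walk, the following hold w.o.p.*

1. *At every time $t\le N$, the particles occupy $\tilde O(1)$ positions in $[-R,R]$.*
2. *Let $I\subset[0,N]$ be an interval of length at most $m$, and let $1\le r\le2\sqrt m$ be an integer. The times in $I$ at which at least two positions in $[-r,r]$ are occupied can be covered by $\tilde O(1)$ intervals of length $r^2$.*

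*Proof.* W.o.p. all steps have size at most $L^2$, and each time interval of length $R^2$ contains $\tilde O(1)$ sample times.

*Step 1.* Fix integer times $s<t\le N$, and start a trajectory from every integer at time $s$. We show that w.o.p. those which change sign by time $t$ occupy $\tilde O(1)$ positions at time $t$.

Let $T_z$ be the first sign change of the trajectory from $z$. Call $z\ge0$ *split* if $T_z\le t$ and the trajectories from $z$ and $z+1$ differ at time $t$. For $z<0$, use $z-1$ in place of $z+1$. It suffices to bound the number $K$ of split points of a given sign.

We use Kac's moment method, on the event that no step exceeds $L^2$. Consider $z_1,\dots,z_j$ of that sign, in increasing order of absolute value. At time $T_{z_i}$, the pair associated with $z_i$ lies within $L^2$ of zero. If all these points are split, this pair is still distinct at time $T_{z_{i+1}}$.

Given the past at time $T_{z_i}$, this has probability $\tilde O(1/d)$, where $d=|z_{i+1}-z_i|$. The bound is trivial for $d\le L^{10}$. For larger $d$, w.o.p. $T_{z_{i+1}}-T_{z_i}\ge d^2/L^4$, and Lemma 13 applies. Conditioning successively and summing over the points gives
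$$\mathbb E\Big[\binom Kj;\ \text{no step exceeds }L^2\Big]\le 2NL^2\cdot L^{Cj},$$
with $C$ independent of $j$. Take $j=\lceil L^2\rceil$. Since $\binom Kj\ge(K/j)^j$ for $K\ge j$, we get $K\le ejL^C$ w.o.p. A union bound covers all $s$ and $t$.

*Step 2.* We prove item 1, for which it suffices to treat integer $t$. Consider a particle in $[0,R]$ at time $t$. Let $s$ be the last time at which it was born or changed sign, rounded down. It was in $[0,L^2]$ at time $s$ and has followed $Y$ since. Therefore
$$Y_s-Y_t\le R,\qquad Y_u-Y_t\ge-R\quad\text{for }s\le u\le t.$$

Read the walk $Y_u-Y_t$ backwards from $t$. Whenever it is at most $R$, it has probability at least $c$ of going below $-R$ within $R^2$ further steps. So w.o.p. all possible values of $s$ lie in at most $L^2$ intervals of length $R^2$.

Each such interval contributes $\tilde O(1)$ births. By Step 1, the older particles that change sign during it contribute $\tilde O(1)$ positions. Particles in $[-R,0)$ are treated in the same way, with $X$ in place of $Y$.

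*Step 3.* For item 2, a union bound lets us fix $I$ and $r$. By Lemma 13, there is $C_1$ such that two particles in $[-r,r]$ merge within time $C_1r^2$ with probability at least $1/2$. Select times of the stated kind greedily, at least $(C_1+1)r^2$ apart. By Azuma's inequality, w.o.p., if $M\ge L^2$ times are selected then at least $M/4$ mergers occur during $I$.

A merger involves only particles within $L^2$ of zero. By (4), these were born during $I$ or were in $[-R,R]$ at its start. Each merger reduces the number of their distinct positions. By item 1 there are thus $\tilde O(1)$ mergers, and so $M\lesssim1$. ∎

### 3.2 The conditioned estimates

Fix a measurable function $F$ from records to $[0,1]$. A *state* $\xi=(w,(z_i),\mathfrak r)$ consists of the position of the driving process, the positions of the particles and the current record.

Let $v(t,\xi)$ be the expected value of $F$ at the final record, when the system starts from $\xi$ at time $t$ and is driven by the excursion. If $w$ lies on the boundary of the quadrant, set $v(t,\xi)=F(\mathfrak r)$. Define
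$$\gamma_t=\min(1,\theta(N-t)),\qquad\lambda(t,w)=\sqrt\theta+\frac{\gamma_t}{\rho(t,w)},\qquad\ell(t,w)=\min\big(\rho(t,w),\sqrt m\big).$$
The record changes only at sample times, so
$$|v(t,\xi)-F(\mathfrak r)|\le\gamma_t.\tag{11}$$

We show that $\lambda$ acts as a Lipschitz constant for $v$.

**Lemma 15.** *If $\xi$ and $\xi'$ have the same $w$ and the same record, then*
$$|v(t,\xi)-v(t,\xi')|\lesssim\lambda(t,w)\sum(1+|z_i-z_i'|),$$
*where the sum is over the distinct pairs $(z_i,z'_i)$ with $z_i\ne z_i'$.*

*Proof.* Use the same excursion and the same sample times for both systems. Consider two trajectories at initial distance at most $\delta$, with $\delta\ge1$. It suffices to show that they have different signs at some sample time with probability $\tilde O(\delta\lambda)$.

Let $T$ be the first time at which $0$ lies in the closed interval between them. Before $T$ they have the same sign and constant distance. On $\{T<N\}$, let $\zeta$ be the further time they need to meet. By Lemmas 8 and 13,
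$$\mathbb P(\zeta>u\mid\mathcal F_T)\lesssim\delta/\sqrt u\qquad\text{for }u\le\rho_T^2/L^5.$$
Given the paths, a sample time falls in $[T,T+\zeta]$ with probability at most $\min(\gamma_T,\theta\zeta)$. Split according to whether $\zeta\le\rho_T^2/L^5$ and integrate the tail bound. This gives
$$\mathbb E[\min(\gamma_T,\theta\zeta)\mid\mathcal F_T]\lesssim\delta\sqrt\theta+\gamma_T\min(1,\delta/\rho_T).$$

It remains to average the last term. The event $N-T<1$ contributes at most $\theta$. For dyadic $u\in[1,N-t]$, apply Lemma 9 with $b=N-u$. The event $u\le N-T<2u$ then contributes
$$\tilde O\Big(\min(\gamma_t,2\theta u)\,\delta\,\big(\rho(t,w)^{-1}+u^{-1/2}\big)\Big)=\tilde O(\delta\lambda).$$
There are $O(L)$ values of $u$. ∎

An error in the driving process displaces every particle. The next lemma shows that only the particles near zero contribute to its cost.

For $\delta,p\ge1$, we say that $\xi'$ is *$(\delta,p)$-close* to $\xi$ if:

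- the records agree, $|w-w'|\le\delta$, and $|z_i-z'_i|\le\delta$ for all $i$;
- apart from at most $p$ distinct *exceptional* pairs $(z_i,z'_i)$, every pair satisfies either $z_i\ge\sqrt m$ and $z'_i-y'=z_i-y$, or $z_i\le-\sqrt m$ and $z'_i+x'=z_i+x$.

**Lemma 16.** *If $\xi'$ is $(\delta,p)$-close to $\xi$, then $|v(t,\xi)-v(t,\xi')|\lesssim p\,\delta\,\lambda(t,w)$.*

*Proof.* Write $\rho,\ell,\lambda$ for the values at $(t,w)$. If $\delta>\ell/L$, the claim follows from (11), since $\gamma_t/\ell\le\lambda$. So assume $\delta\le\ell/L$.

Let $t'$ be the minimum of $t+\ell^2/L^6$ and the next sample time. Put $g=1$ if $t'$ is a sample time, and $g=\gamma_t$ otherwise. The Markov property and Lemma 8 give
$$v(t,\xi)-F(\mathfrak r)=\mathbb E^{\mathrm{free}}\Big[\Lambda\cdot\big(v(t',\xi_{t'})-F(\mathfrak r)\big);\ \mathcal E\Big]+O(n^{-10}).\tag{12}$$
By (11), the factor in parentheses is at most $g$ in absolute value. The same formula holds for $\xi'$.

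Condition on $t'$ and put $s=(t'-t)/3$. We couple the two free evolutions in three phases. We use twice the following fact. If two trajectories at distance $d$ have the same driving Brownian motion, their mean distance stays equal to $d$. Being ordered and Gaussian, they have different signs after a time $u\ge s$ with probability at most $Cd/\sqrt s$.

*First phase.* Use the same increments for time $s$. Except with probability $O(p\delta/\sqrt s)$, every exceptional pair ends with equal signs. Let $r$ be the minimum of $\sqrt s$ and the distances to $0$ of all exceptional particles in both systems. Then $\mathbb P(r<u)\le Cpu/\sqrt s$.

*Second phase.* This phase lasts for time $r^2/L^2$. Couple the two Gaussian increments maximally, so as to make the driving processes end at the same point. The probability of failure is at most
$$C\,\mathbb E\min(1,\delta L/r)\lesssim p\delta/\sqrt s.$$
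W.o.p. no particle hits $0$ during this phase. On success, the distance within a pair of equal signs grows by at most $\delta$.

*Third phase.* Use the same increments until time $t'$. This phase lasts at least $s$.

W.o.p. the non-exceptional particles do not reach $0$ during $[t,t']$. They therefore agree in the two systems once the driving processes agree. We have obtained an event $G$ with $\mathbb P(G^c\mid t')\lesssim p\delta/\sqrt s$, on which the two states at time $t'$ differ only in their exceptional particles. The sum of the distances within the distinct exceptional pairs, multiplied by $\mathbf 1_G$, has mean at most $2p\delta$.

Now subtract the two versions of (12). On $G$, apply Lemma 15 at time $t'$. On $\mathcal E$, the value of $\lambda$ grows by at most a constant factor, and the two densities differ by $O(\delta/\rho)=O(\delta/\sqrt s)$. Thus
$$|v(t,\xi)-v(t,\xi')|\lesssim p\delta\lambda+p\delta\,\mathbb E[g/\sqrt s].$$
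Finally,
$$\mathbb E[g/\sqrt s]\lesssim\frac{\gamma_t}\ell+\int_0^{\ell^2}\frac{\theta\,du}{\sqrt u}\lesssim\lambda.\qquad∎$$

## Appendix A. The proof of Theorem 10

Let $\xi_t$ be the state of the system driven by the conditioned walk. Write $\rho_t,\ell_t,\lambda_t$ for the values at $(t,W_t)$. We follow $v(t,\xi_t)$ along a sequence of stopping times.

Let $t_0$ be the first sample time. If there is none, both records are empty, so all expectations below are restricted to the event that $t_0$ exists.

For $t\ge t_0$, order the distinct occupied positions by their distance to $0$. Let $r_t$ be the minimum of $\ell_t$ and the distance to $0$ of the second position, if there is one. Set
$$\tau_t=\max(1,\,r_t^2/L^6).$$
If $(t_j,W_{t_j})$ is regular, let $t_{j+1}$ be the minimum of $t_j+\tau_{t_j}$ and the next sample time. Otherwise stop, and put $j_*=j$.

At a regular time we have $\tau_t\le\ell_t^2/L^6\le(N-t)/L^6$. So the procedure stops before time $N$. Also, $j_*$ is at most $N$ plus the number of sample times.

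**Step 1: the initial error.** Given $t_0$, Lemma 7 couples $W_{t_0}$ and $\mathcal W(t_0)$ at distance at most $2$, except with probability $\tilde O(\bar t_0^{-1/2})$. Both systems then have one particle, located at $0$. Lemmas 16 and 7 give
$$\big|\mathbb EF(\mathcal R)-\mathbb Ev(t_0,\xi_{t_0})\big|\lesssim\sqrt\theta+\int_0^N\theta e^{-\theta t}\,\bar t^{-1/2}\,dt\lesssim\sqrt\theta.\tag{13}$$

**Step 2: the final error.** By Lemma 7 and (4), the interval $[i,i+1)$ contains a non-regular time with probability $\tilde O(\bar i^{-3/2})$. This event is independent of $\{t_0<i+1\}$. Using (11) and its discrete analogue, we obtain
$$\big|\mathbb EF(\mathcal R_n)-\mathbb Ev(t_{j_*},\xi_{t_{j_*}})\big|\le2\,\mathbb E\gamma_{t_{j_*}}\lesssim\sum_{i<N}\min(1,\theta\bar i)\,\bar i^{-3/2}\lesssim\sqrt\theta.\tag{14}$$

**Step 3: one replacement.** Let $p_t$ be one plus the number of occupied positions in $[-2\sqrt m,2\sqrt m]$. We claim that on $\{j<j_*\}$, writing $t=t_j$ and $t'=t_{j+1}$,
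$$\big|\mathbb E[v(t',\xi_{t'})\mid\mathcal F_t]-v(t,\xi_t)\big|\lesssim p_t\lambda_t.\tag{15}$$

Formula (12) holds for the present $t'$ and expresses $v(t,\xi_t)$ through the free continuous evolution from $\xi_t$. By Lemma 8, the conditional expectation in (15) has the same expression through the free discrete evolution, with $\Lambda$ multiplied by $1+\tilde O(1/\rho_t)$. Define $g$ as before. Since $\tau_t\le N-t$, we have $\mathbb Eg\le2\gamma_t$.

Condition on $t'$. Couple the two free evolutions by Proposition 12, applied to an occupied position closest to $0$. There are two cases.

- If $r_t\ge L^6$, then w.o.p. both driving processes move by less than $r_t/2$. All particles at other positions keep their signs and follow their driving processes.
- If $r_t<L^6$, then $t'-t\le L^6$. W.o.p. every particle moves by $\tilde O(1)$ in both systems.

In either case, w.o.p. the particles starting outside $[-2\sqrt m,2\sqrt m]$ stay outside $[-\sqrt m,\sqrt m]$. Hence w.o.p., provided their records agree, the two final states are $(\delta,p_t)$-close, with
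$$\delta=L^C+|W_{t'}-\mathcal W(t')|,\qquad\mathbb E[\delta\mid t']\lesssim1.$$

The records can differ only if $t'$ is a sample time. They then differ with conditional probability $\tilde O((t'-t)^{-1/2})$. This follows from Proposition 12 in the first case and is trivial in the second.

The two densities differ by $\tilde O(\delta/\rho_t)$. By Lemma 16, the left side of (15) is therefore
$$\tilde O\Big(p_t\lambda_t+\frac{\gamma_t}{\rho_t}+\int_0^{\tau_t}\frac{\theta\,du}{\sqrt u}\Big)=\tilde O(p_t\lambda_t).$$

**Step 4: summing the errors.** We work on the event that (4) and the conclusions of Lemma 14 hold, and that every interval of length $m$ contains $\tilde O(1)$ sample times. The complement contributes a negligible amount to $\mathbb E\sum_{j<j_*}p_{t_j}\lambda_{t_j}$, because each term is $O(\sqrt N)$ and $\mathbb Ej_*^2=O(N^2)$. On our event, $p_t\lesssim1$ for all $t$.

Let $t=t_j$ with $j<j_*$, and put $I_t=[t,t+\ell_t^2/L^6]$. By (4), the functions $\rho,\ell,\lambda$ vary by at most a constant factor on $I_t$. We show that $I_t$ contains $\tilde O(1)$ of the times $t_i$ with $i<j_*$. These are of three kinds.

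- The time $t_{i+1}$ is a sample time. There are $\tilde O(1)$ such indices.
- We have $t_{i+1}=t_i+\tau_{t_i}$ and $r_{t_i}=\ell_{t_i}$. There are $O(1)$ such indices.
- We have $t_{i+1}=t_i+\tau_{t_i}$ and $r_{t_i}<\ell_{t_i}$. Choose a dyadic integer $r$ with $r/2<r_{t_i}\le r$. Then two positions in $[-r,r]$ are occupied at time $t_i$, and $t_{i+1}-t_i\ge r^2/(4L^6)$. By Lemma 14(2), there are $\tilde O(1)$ such indices for each of the $O(L)$ values of $r$.

Cover the times $t_j$, $j<j_*$, greedily by disjoint intervals of the form $I_t$. This gives
$$\sum_{j<j_*}\lambda_{t_j}\lesssim\int_{t_0}^N\frac{\lambda_t}{\ell_t^2}\,\mathbf 1_{\{\rho_t\ge1\}}\,dt\le\int_{t_0}^N\Big(\sqrt\theta+\frac{\gamma_t}{\rho_t}\Big)\Big(\theta+\frac1{\rho_t^2}\Big)\mathbf 1_{\{\rho_t\ge1\}}\,dt.$$

The time $t_0$ is independent of the walk, and $\gamma_t\,\mathbb P(t_0\le t)\le\min(1,\theta\bar t)$. By Lemma 7, the expectation of the last integral is
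$$\tilde O\left(\int_0^N\Big(\theta^{3/2}+\theta\,\bar t^{-1/2}+\sqrt\theta\,\bar t^{-1}+\min(1,\theta\bar t)\,\bar t^{-3/2}\Big)dt\right).$$
Since $\theta N\ge1$, this is $\tilde O(\theta^{3/2}N)$.

Sum (15) over $j$, and add (13) and (14). We obtain $|\mathbb EF(\mathcal R_n)-\mathbb EF(\mathcal R)|\lesssim\theta^{3/2}N$, uniformly in $F$. ∎

## Appendix B. The proofs of Theorems 1 and 2

*Proof of Theorem 1.* We may assume $k\le n^{1/3}$. Take $\theta=kL^2/N$. W.o.p. each of the $k$ intervals $(\frac{(j-1)N}k,\frac{jN}k)$ contains a sample time. Except with probability $O(\theta^2N)$, the integer parts of the sample times are distinct and lie in $[n]$.

Couple the two records by Theorem 10. By Propositions 4 and 5(2), outside an event of probability $\tilde O(k^{3/2}n^{-1/2})$, the two systems have the same sample times $s_i$, and the sequences $(\sigma_n(\lfloor s_i\rfloor))_i$ and $(\varphi(s_i/N))_i$ are in the same relative order.

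Keep $k$ of the sample times, chosen uniformly and in random order. They are independent and uniform on $[0,N]$, so in the continuous system they give $\mathrm{Perm}_k(\mu_B)$. The set of their integer parts is within total variation distance $O(k^2/n)$ of a uniform $k$-element subset of $[n]$. ∎

For Theorem 2 we use stratified samples, which approximate the permuton better than independent uniform ones. Let $u_1,\dots,u_k$ be independent, with $u_j$ uniform on the *stratum* $(\frac{j-1}k,\frac jk)$. For a function $\psi$, let $\Pi_k(\psi)$ be the pattern of $(\psi(u_j))_{j\le k}$, with ties broken by position. Put
$$\psi_n(u)=\sigma_n(\lfloor Nu\rfloor\vee1)/n.$$
In the preceding proof, keep instead one uniformly chosen sample time in each of the $k$ intervals. This shows that
$$d_{\mathrm{TV}}\big(\Pi_k(\psi_n),\Pi_k(\varphi)\big)\lesssim k^{3/2}n^{-1/2}.\tag{16}$$

The next lemma is a stratified version of the sampling estimate of [20].

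**Lemma 17.** *For $1\le k\le n$, w.o.p.*
$$d_\square(\mu_{\Pi_k(\varphi)},\mu_B)\lesssim k^{-1/2}\qquad\text{and}\qquad d_\square(\mu_{\Pi_k(\psi_n)},\mu_{\sigma_n})\lesssim k^{-3/4}.$$

*Proof.* Let $(\psi,\mu)$ be $(\varphi,\mu_B)$ or $(\psi_n,\mu_{\sigma_n})$, and condition on it. In both cases $(\mathrm{Id},\psi)_*\mathrm{Leb}$ is within $O(1/n)$ of $\mu$ for $d_\square$. Suppose that for each $y$, the function $\mathbf 1_{\{\psi\le y\}}$ is non-constant on at most $M$ strata.

For $x,y$ multiples of $1/k$, the number of points $(u_j,\psi(u_j))$ in $[0,x]\times[0,y]$ is a sum of independent indicators. At most $M$ of them are random. By Hoeffding's inequality, w.o.p. all these counts are within $L\sqrt M$ of their means.

Since $\mu$ has uniform marginals, the empirical measure of the points is then within $\eta=C(1+L\sqrt M)/k$ of $\mu$. Replacing the coordinates by their normalized ranks moves each point by $O(\eta)$. Hence $d_\square(\mu_{\Pi_k(\psi)},\mu)\le C\eta$. Taking $M=k$ proves the first bound.

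For the second, we show that w.o.p. one can take $M\lesssim\sqrt k$. It suffices to treat the levels $y=\sigma_n(i)/n$. By Proposition 4, a stratum to the right of $i$ counts only if $Z^{(i)}$ changes sign during the corresponding time interval.

Under the free law, $Z^{(i)}$ is a random walk. Up to a negligible event, a sign change in a stratum requires it to be within $L^2\sqrt{N/k}$ of zero at the start of that stratum. From any starting point, this has probability $\tilde O(d^{-1/2})$ for the $d$-th following stratum, by the local limit theorem. So the expected number of strata with a sign change is $\tilde O(\sqrt k)$, uniformly in the starting point.

By Markov's inequality and the Markov property, this number has a geometric tail on that scale. It is therefore $\tilde O(\sqrt k)$ w.o.p., simultaneously for all $i$, and the same holds for the conditioned walk. The strata to the left of $i$ are handled by symmetry, since the set of Baxter permutations is invariant under a half-turn of the diagram. ∎

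*Proof of Theorem 2.* We may assume $\varepsilon\ge n^{-1/4}$. Take $k=\lceil L^{C'}\varepsilon^{-4/3}\rceil$ with $C'$ large, and put $n'=n^4$.

Apply (16) to both $n$ and $n'$. We can then couple $\sigma_n$ and $\sigma_{n'}$, together with their samples, so that $\Pi_k(\psi_n)=\Pi_k(\psi_{n'})$ except with probability
$$\tilde O(k^{3/2}n^{-1/2})=\tilde O(\varepsilon^{-2}n^{-1/2}).$$
By the second bound of Lemma 17, w.o.p. this equality implies $d_\square(\mu_{\sigma_n},\mu_{\sigma_{n'}})\le\varepsilon/2$.

Next apply (16) to $\sigma_{n'}$, with samples of size $n$. Together with Lemma 17, this couples $\sigma_{n'}$ and $\mu_B$ so that $d_\square(\mu_{\sigma_{n'}},\mu_B)\lesssim n^{-1/2}$, except with probability $\tilde O(n^{-1/2})$. For large $n$ this distance is at most $\varepsilon/2$. Gluing the two couplings along $\sigma_{n'}$ proves the theorem. ∎

## Appendix C. The proof of Proposition 6

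We count walks through triples of non-intersecting paths, a classical method for Baxter families [14, 16].

Consider a walk from $0$ to $(x,y)$ with $p$ steps of the form $(-i,j)$ and $d=t-p$ steps $(1,-1)$. Its probability is $2^{-3t+x-y}$. Under the free law $p$ is binomial, so the values with $|p-t/2|>L^2\sqrt t$ have total probability at most $2e^{-2L^4}$. The claimed main term is at least $cN^{-4}e^{-3L^2}$, so we may discard these values.

Let $I_r$ and $J_r$ be the sums of the first $r$ values of $i$ and $j$. Let $D_r$ be the number of steps $(1,-1)$ before the $r$-th step of the other kind. Then $I_p=d-x$ and $J_p=d+y$. The walk stays in the quadrant exactly when
$$I_1=D_1=0,\qquad I_r\le D_r\le J_{r-1}\quad(2\le r\le p).$$

Draw three north-east lattice paths from the origin. Their east steps have heights $(I_2,\dots,I_{p-1})$, $(D_2,\dots,D_p)$ and $(J_1,\dots,J_{p-1})$, and their final heights are $d-x$, $d$ and $d+y$. Translate the first by $(1,-1)$ and the third by $(-1,1)$. The inequalities say precisely that the translated paths are disjoint. Their endpoints are $(a-1,b-1)$ for
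$$(a,b)=(p,\,d-x),\quad(p,\,d+1),\quad(p-1,\,d+y+2).$$

The numbers of paths to $(a-1,b-1)$ from the three starting points form the row
$$\frac{\binom{a+b}a}{(a+b)(a+b-1)}\,\big(a(a-1),\ ab,\ b(b-1)\big).$$
By the Lindström–Gessel–Viennot lemma, the number of walks is the determinant of these three rows. It equals
$$\frac{\binom{t-x}p\binom{t+1}p\binom{t+y+1}{p-1}\;p^2(p-1)\,A_p}{(t-x)(t-x-1)(t+1)\,t\,(t+y+1)(t+y)},$$
where
$$A_p=(x+1)\Big((y+1)(x+y+2)+\frac{d(x+2y+2)-xy}p\Big)=\hat h(x,y)\big(1+\tilde O(t^{-1/2})\big).$$

Put $u=p-t/2$. By Stirling's formula, the contribution of this value of $p$ to $q_t(x,y)$ is a fixed constant times
$$t^{-9/2}\,\hat h(x,y)\,\exp\Big(-\frac2t\big((u+\tfrac x2)^2+u^2+(u-\tfrac y2)^2\big)\Big)\big(1+\tilde O(t^{-1/2})\big).$$
The exponent equals
$$-\frac{Q(x,y)}t-\frac6t\Big(u+\frac{x-y}6\Big)^2.$$
Summing the second exponential factor over $p$ gives $\sqrt{\pi t/6}\,(1+O(t^{-1/2}))$. This proves the proposition. ∎
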